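# Separating Ore sets by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fryer and Yakimov constructed separating Ore sets for all incident pairs of torus-invariant primes in the quantized coordinate rings $R_q[G]$ and the quantum Schubert cell algebras $U^-[w]$. We give a simpler proof of their theorem in full generality. In both families the Ore condition follows from the fact that a bounded sequence of dimensions cannot increase forever. Separation follows directly from the definition of the ideals. The same count shows that every generalized quantum minor generates an Ore set in $R_q[G]$.

## 1. Introduction

Let $\mathbb K$ be an infinite field of any characteristic, and let $q\in\mathbb K^*$ not be a root of unity. Let a torus $H$ act on a $\mathbb K$-algebra $R$, and let $I\subseteq J$ be $H$-primes. An Ore set in $R/I$ is *separating* for $(I,J)$ if

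1. its image in $R/J$ consists of regular elements, and
2. it meets $J'/I$ for every $H$-prime $J'\supseteq I$ with $J'\not\subseteq J$.

Such sets make the Brown–Goodearl conjecture on the topology of $\operatorname{Spec}R$ explicit [BG]. We prove the following theorem. Its notation is recalled in Section 2.

**Theorem** (Fryer–Yakimov [FY]). *Let $(R,J,E)$ be one of the following.*

**(i)** *$R=R_q[G]$ for a connected, simply connected, complex simple group $G$, and $J=I_{u,v}$ with $u,v\in W$. The set $E=E_{u,v}$ is the multiplicative set generated by all $\Delta_{u\lambda,\lambda}$ and $\Delta_{-v\mu,-\mu}$ with $\lambda,\mu\in P^+$.*

**(ii)** *$R=U^-[w]$ for a symmetrizable Kac–Moody algebra, $J=I_w(u)$ with $u\le w$, and*
$$E=E_w(u)=q^{\mathbb Z}\{(\Delta_{u\lambda,w\lambda}\otimes\mathrm{id})(\tau\otimes\mathrm{id})\mathcal R^w:\lambda\in P^+\}.$$

*Then:*

- **(O)** *$E$ is a multiplicative set satisfying the left and right Ore conditions in $R$;*
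- **(S)** *every $H$-prime disjoint from $E$ is contained in $J$;*
- **(D)** *$E\cap J=\varnothing$.*

*Consequently, for every $H$-prime $I\subseteq J$, the image of $E$ in $R/I$ is a separating Ore set for $(I,J)$.*

The last sentence follows at once from the three properties. The Ore conditions pass to quotients. The rings $R/I$ and $R/J$ are domains, so (D) gives regularity in both. Property (S) gives condition 2. This covers all incident pairs, namely $I_{u',v'}\subseteq I_{u,v}$ for $u'\ge u$, $v'\ge v$, and $I_w(u')\subseteq I_w(u)$ for $u'\le u\le w$.

### Previous work

Casteels and Fryer [CF] constructed separating Ore sets for quantum matrices and $R_q[SL_n]$. The simplest proof of the general theorem that I know is the original one in [FY]. It starts from the classification of $H$-primes and proceeds as follows.

- For (O) in case (ii), it first works in the quantum flag algebra $R^+$. There $\Delta_{\lambda,\lambda}$ is normal by the $R$-matrix relations. Joseph's lemma on regular skew derivations [Jo, Lemma A.2.9] carries the Ore property to $\Delta_{u\lambda,\lambda}$ by induction on $\ell(u)$, adapting [Jo, Lemma 9.1.10]. The result is then transported to $U^-[w]$ through a localization of a quotient of $R^+$.
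- For (O) in case (i), it quotes the work of Joseph and Hodges–Levasseur–Toro.
- For (S), it translates inclusions of $H$-primes into the Bruhat order, and then the Bruhat order into inclusions of Demazure modules.
- It quotes (D).

Tanisaki [T1, T2] also studies Ore sets of extremal matrix coefficients in finite type. Škoda [Š] proved that every quantum minor of type $A$ generates an Ore set; see also [LLN, Theorem 11.21].

### What is new

The theorem is due to Fryer and Yakimov. The contribution here is the proof of (O) and (S).

- One pigeonhole lemma proves (O) directly in both algebras. It needs no skew derivations, no induction on the Weyl group, and no commutation relations for the elements being inverted.
- Property (S) is read off from the definitions, without the Bruhat order or the poset of $H$-primes.
- The argument applies to every minor $\Delta_{x\lambda,y\lambda}$, so it extends Škoda's theorem from $R_q[SL_n]$ to all types.

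The stabilization of weight multiplicities near an extremal weight is classical, and I recall its use in Tanisaki's treatment of localizations of $R^+$. I claim no novelty for that idea. The point is that an upper bound suffices, and that it can be applied to overlapping subspaces instead of a grading. This reaches $R_q[G]$, whose graded components are infinite-dimensional, and also $U^-[w]$.

The theorem is a statement about a known list of ideals, and like [FY] we take that list as given. We quote none of (O), (S), (D). In particular, Section 5 includes the classical proof of (D). A reader who accepts (D) from the literature, as [FY] does, can stop after Section 4.

## 2. Setting

### Representations

We use the conventions of [Ja] and [FY]. Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Weyl group $W$, weight lattice $P$, dominant weights $P^+$ and invariant form $(\,,)$. The simple roots are taken linearly independent, and $Q^+$ is the monoid they generate. For weights, $\kappa\le\mu$ means $\mu-\kappa\in Q^+$. The subalgebras $U^+$ and $U^-$ of $U_q(\mathfrak g)$ are generated by the $E_i$ and the $F_i$, respectively.

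For $\lambda\in P^+$, let $L(\lambda)=U^-b_\lambda$ be the simple module of highest weight $\lambda$. Put $p(\gamma)=\dim U^-_{-\gamma}$. This is finite, and it is zero unless $\gamma\in Q^+$. Weight multiplicities are $W$-invariant, so
$$\dim L(\lambda)_{x\alpha}=\dim L(\lambda)_\alpha\le p(\lambda-\alpha)\qquad(x\in W,\ \alpha\in P).\tag{1}$$

Write $L(\lambda)^*=\bigoplus_\nu L(\lambda)_\nu^*$. We say that elements of $L(\lambda)^*_\nu:=(L(\lambda)_\nu)^*$ have weight $\nu$. The space $L(\lambda)^*$ is a right module by $(\xi z)(b)=\xi(zb)$. Matrix coefficients are $c_{\xi,b}(z)=\xi(zb)$, and they multiply by $c_{\xi,b}\,c_{\xi',b'}=c_{\xi\otimes\xi',\,b\otimes b'}$.

The extremal vectors $b_{x\lambda}$ are normalized by $b_{s_ix\lambda}=F_i^{(m)}b_{x\lambda}$ when $m=\langle x\lambda,\alpha_i^\vee\rangle\ge0$. The vector $b_{x\lambda}$ spans $L(\lambda)_{x\lambda}$, and $\xi_{x\lambda}$ denotes its dual vector. The *quantum minors* are $\Delta_{x\lambda,y\lambda}=c_{\xi_{x\lambda},b_{y\lambda}}$.

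Embed $L(\lambda+\mu)$ in $L(\lambda)\otimes L(\mu)$ by $b_{\lambda+\mu}\mapsto b_\lambda\otimes b_\mu$. For $\xi\in L(\lambda)^*$ and $\eta\in L(\mu)^*$, the *Cartan product* $\xi\eta\in L(\lambda+\mu)^*$ is the restriction of $\xi\otimes\eta$. Weights add under this product. It is the multiplication of the algebra $R^+$ spanned by all $c_{\xi,b_\lambda}$. By the coproduct formula for $F_i^{(m)}$, the embedding sends $b_{x(\lambda+\mu)}$ to $b_{x\lambda}\otimes b_{x\mu}$. Hence
$$\xi_{x\lambda}\,\xi_{x\mu}=\xi_{x(\lambda+\mu)}.\tag{2}$$

### The algebra $R_q[G]$

Here $\mathfrak g$ is finite-dimensional and simple, and $R_q[G]$ is the span of the matrix coefficients of all $L(\lambda)$. Let $L(-\lambda)=L(-w_0\lambda)$ be the module of lowest weight $-\lambda$, and let $R^-$ be the span of all $c_{\xi,b_{-\lambda}}$. Note that $\Delta_{-v\mu,-\mu}$ is a quantum minor of $L(-w_0\mu)$. Its normalization is immaterial below. Put
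$$I_u^+=\operatorname{span}\{c_{\xi,b_\lambda}:\lambda\in P^+,\ \xi\perp U^+b_{u\lambda}\},$$
$$I_v^-=\operatorname{span}\{c_{\xi,b_{-\lambda}}:\lambda\in P^+,\ \xi\perp U^-b_{-v\lambda}\}.$$

**(A)** *$R_q[G]$ is a domain. Its $H$-primes are the ideals $I_{u,v}=I_u^+R^-+R^+I_v^-$ for $u,v\in W$. They are distinct and completely prime.*

This is due to Joseph [Jo] and Hodges–Levasseur–Toro [HLT]. See [Y3, §2.3] for arbitrary $\mathbb K$.

### The algebra $U^-[w]$

The algebras $U^\pm[w]\subseteq U^\pm$ are generated by Lusztig's root vectors for a reduced word of $w$. They are iterated Ore extensions of $\mathbb K$, hence domains. Let $\mathcal R^w\in U^+[w]\,\widehat\otimes\,U^-[w]$ be the quasi-$R$-matrix of $w$, whose constant term is $1\otimes1$. Let $\tau$ be the anti-automorphism fixing $E_i,F_i$ and inverting $K_i$. Put
$$\phi(\xi)=(c_{\xi,b_{w\lambda}}\otimes\mathrm{id})(\tau\otimes\mathrm{id})\mathcal R^w\in U^-[w]\qquad(\xi\in L(\lambda)^*).$$
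Thus $E_w(u)=q^{\mathbb Z}\{\phi(\xi_{u\lambda}):\lambda\in P^+\}$. Yakimov, building on work of Gorelik, described this algebra and its $H$-primes as follows.

**(B)** *The elements $\phi(\xi)$ span $U^-[w]$, and $\phi(\xi)\phi(\eta)\in q^{\mathbb Z}\phi(\eta\xi)$ for weight vectors $\xi,\eta$.*

**(C)** *The $H$-primes of $U^-[w]$ are the ideals*
$$I_w(u)=\{\phi(\xi):\lambda\in P^+,\ \xi\in L(\lambda)^*,\ \xi\perp U^-b_{u\lambda}\},\qquad u\le w.$$
*They are distinct and completely prime.*

Statement (B) is the anti-isomorphism $(c_{\xi,b_\lambda}+I_w^+)\Delta_{w\lambda,\lambda}^{-1}\mapsto\phi(\xi)$ of [Y3, Theorem 2.6], written without denominators. Those denominators commute with weight vectors modulo $I_w^+$ up to powers of $q$, which accounts for the factor $q^{\mathbb Z}$. Statement (C) is from [Y1] and [Y2, Theorem 3.1]. For the Kac–Moody formulations, see [LY, §2.4], [FY, §3.2] and the remark ending Section 3.

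## 3. The Ore condition

Call an element $c$ of a ring $A$ an *Ore element* if, for every $a\in A$,
$$ac^m\in cA\quad\text{and}\quad c^ma\in Ac\qquad\text{for all large }m.$$
A multiplicative set generated by Ore elements satisfies both Ore conditions. This follows by induction on word length: if $at=ca'$ and $a't'=sa''$, then $a(tt')=(cs)a''$, and the other side is symmetric.

**Lemma 1.** *Let a $\mathbb K$-algebra $A$ be a domain. Suppose $A=\sum_\gamma A_\gamma$ is a sum of subspaces, not necessarily direct, indexed by a commutative monoid, with $A_\gamma A_{\gamma'}\subseteq A_{\gamma+\gamma'}$. Fix $\delta$, and suppose that*
$$\sup_{n\ge0}\ \dim A_{\gamma+n\delta}<\infty\quad\text{for every }\gamma.$$
*Then every $c\in A_\delta$ is an Ore element.*

*Proof.* We may assume $c\ne0$, and it suffices to treat $a\in A_\gamma$. Put $X_n=A_{\gamma+n\delta}$. The dimensions are bounded, so $\dim X_{n+1}\le\dim X_n$ for some $n$. Left and right multiplication by $c$ are injective maps $X_n\to X_{n+1}$. Therefore
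$$cX_n=X_{n+1}=X_nc.$$
This space contains $ac^{n+1}$ and $c^{n+1}a$. So $ac^m\in cA$ and $c^ma\in Ac$ for all $m>n$. ∎

**Proposition 2.** *Let $x,y\in W$ and $\lambda\in P^+$.*

(a) *$\Delta_{x\lambda,y\lambda}$ is an Ore element of $R_q[G]$.*

(b) *$\phi(\xi_{x\lambda})$ is an Ore element of $U^-[w]$.*

*Proof.* (a) For $(\mu,\alpha,\beta)\in P^3$, put
$$A_{(\mu,\alpha,\beta)}=\operatorname{span}\{c_{\xi,b}:\ \kappa\in P^+,\ \kappa\le\mu,\ \xi\in L(\kappa)^*_{x\alpha},\ b\in L(\kappa)_{y\beta}\}.$$
These subspaces span $R_q[G]$. They multiply as Lemma 1 requires, because weights add and $L(\kappa)\otimes L(\kappa')$ is a direct sum of modules $L(\kappa'')$ with $\kappa''\le\kappa+\kappa'$. Writing $\kappa=\mu-\gamma$ and using (1), we get
$$\dim A_{(\mu,\alpha,\beta)}\le\sum_{\gamma\in Q^+}p(\mu-\alpha-\gamma)\,p(\mu-\beta-\gamma).$$
The sum is finite, since only $0\le\gamma\le\mu-\alpha$ contribute. It does not change when $\delta=(\lambda,\lambda,\lambda)$ is added to $(\mu,\alpha,\beta)$. Since $\Delta_{x\lambda,y\lambda}\in A_\delta$, Lemma 1 applies.

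(b) For $(\mu,\alpha)\in P^+\times P$, put $A_{(\mu,\alpha)}=\phi(L(\mu)^*_{x\alpha})$. By (B), these subspaces span $U^-[w]$ and multiply as required. By (1),
$$\dim A_{(\mu,\alpha)}\le p(\mu-\alpha).$$
This bound does not change when $\delta=(\lambda,\lambda)$ is added to $(\mu,\alpha)$. Since $\phi(\xi_{x\lambda})\in A_\delta$, Lemma 1 applies. ∎

**Proof of (O).** The set $E_{u,v}$ is generated by Ore elements, by (a). The set $E_w(u)$ is multiplicative by (B) and (2), and it consists of Ore elements by (b). ∎

**Remark.** According to [FY, §3.2], extending (B) and (C) from finite type to Kac–Moody type needs one extra fact: the set $\{\Delta_{x\lambda,\lambda}:\lambda\in P^+\}$ is Ore in $R^+$ [FY, Lemma 2.1(i)]. The proof of (b) with $\phi$ omitted proves this fact without using (A)–(C). So we do not depend on their proof of it, even indirectly.

For this one only needs $R^+$ to be a domain, which can be checked on nonzero weight vectors $\xi\in L(\lambda)^*$, $\eta\in L(\mu)^*$. Take $m,n$ maximal with $\xi F_i^m\ne0$ and $\eta F_i^n\ne0$. By the coproduct formula, $(\xi\eta)F_i^{m+n}$ is a nonzero multiple of $(\xi F_i^m)(\eta F_i^n)$. Repeating this with varying $i$ raises the weights until we reach a nonzero multiple of $\xi_\lambda\xi_\mu=\xi_{\lambda+\mu}$. Hence $\xi\eta\neq0$.

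## 4. Separation

Let $N$ be $U^+$ or $U^-$. The subspace $Nb_{x\lambda}$ is spanned by weight vectors, and $L(\lambda)_{u\lambda}$ is a line. Hence
$$\xi_{u\lambda}\not\perp Nb_{x\lambda}\ \Longrightarrow\ b_{u\lambda}\in Nb_{x\lambda}\ \Longrightarrow\ (Nb_{x\lambda})^\perp\subseteq(Nb_{u\lambda})^\perp.\tag{3}$$
In finite type the same holds with $-\lambda$ in place of $\lambda$.

**Proof of (S).** In case (i), by (A) the given $H$-prime is some $I_{x,y}$. It contains no $\Delta_{u\lambda,\lambda}$, so $\xi_{u\lambda}\not\perp U^+b_{x\lambda}$ for all $\lambda\in P^+$. By (3), $I_x^+\subseteq I_u^+$. Likewise it contains no $\Delta_{-v\lambda,-\lambda}$, so $I_y^-\subseteq I_v^-$. Thus $I_{x,y}\subseteq I_{u,v}$.

In case (ii), by (C) the given $H$-prime is some $I_w(x)$. It contains no $\phi(\xi_{u\lambda})$, so $\xi_{u\lambda}\not\perp U^-b_{x\lambda}$ for all $\lambda\in P^+$. By (3), $I_w(x)\subseteq I_w(u)$. ∎

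## 5. Disjointness

Property (D) is part of the published classifications, since it is how the labels are attached to the primes. We derive it from the bare lists (A) and (C). The argument goes back to Soibelman, Hodges–Levasseur and Joseph; see [Jo, §9.3].

We use two textbook facts. The first is the $R$-matrix relation ([Y3, Lemma 2.2]; see [Lu, §32.1] for the $R$-matrix in Kac–Moody type). For $\xi\in L(\lambda)^*_\alpha$ and $\eta\in L(\mu)^*_\beta$,
$$\eta\xi=q^{(\lambda,\mu)-(\alpha,\beta)}\,\xi\eta+\sum_k(\xi e_k)(\eta f_k).\tag{4}$$
The exponent is an integer, the sum is finite, and $e_k\in U^+$, $f_k\in U^-$ are homogeneous of nonzero degree.

For the second, fix a strictly dominant weight $\rho$. Then $b_{x\rho}\in U^+b_{w\rho}$ implies $x\le w$ [Jo, Proposition 4.4.5].

**Lemma 3.** *Let $N=U^-$, or let $N=U^+$ with $\mathfrak g$ of finite type. Let $Z=\bigoplus_{\lambda\in P^+}Z_\lambda$, where each $Z_\lambda$ is a proper subspace of $L(\lambda)^*$. Suppose that a product $\xi\eta$ of weight vectors lies in $Z$ if and only if one of the factors does. Then there is $x\in W$ such that*
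$$\xi_{x\lambda}\notin Z\quad\text{and}\quad(Nb_{x\lambda})^\perp\subseteq Z\qquad\text{for all }\lambda\in P^+.$$

*Proof.* Call a weight vector $\xi\notin Z$ *critical* if $\xi z\in Z$ for every homogeneous $z\in N$ of nonzero degree. For any weight vector $\xi\notin Z$, the space $\xi N$ is finite-dimensional. It contains a critical vector: take $\xi z\notin Z$ with $z$ homogeneous of maximal height. In particular, every $L(\lambda)^*$ contains a critical vector.

Let $\xi\in L(\lambda)^*_\alpha$ and $\eta\in L(\mu)^*_\beta$ be critical, and put $t=(\lambda,\mu)-(\alpha,\beta)$. Applying (4) in both orders gives $\xi\eta\equiv q^t\eta\xi\equiv q^{2t}\xi\eta$ modulo $Z$. Since $\xi\eta\notin Z$ and $q$ is not a root of unity,
$$(\alpha,\beta)=(\lambda,\mu).\tag{5}$$

Choose a critical $\xi\in L(\rho)^*$, and write its weight as $x\alpha$ with $x\in W$ and $\alpha$ dominant. Taking $\eta=\xi$ in (5) gives $(\rho-\alpha,\rho+\alpha)=0$. Here $\rho-\alpha\in Q^+$ and $\rho+\alpha$ is strictly dominant, so $\alpha=\rho$.

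Now let $\eta\in L(\mu)^*$ be critical, of weight $x\beta$. Then (5) gives $(\rho,\mu-\beta)=0$ with $\mu-\beta\in Q^+$, so $\beta=\mu$. Thus every critical vector in $L(\mu)^*$ is a nonzero multiple of $\xi_{x\mu}$. In particular $\xi_{x\mu}\notin Z$.

Finally, if a weight vector $\eta\in L(\mu)^*$ is not in $Z$, then $\xi_{x\mu}\in\eta N$, and so $\eta\not\perp Nb_{x\mu}$. Since $(Nb_{x\mu})^\perp$ is spanned by weight vectors, it lies in $Z$. ∎

In finite type the lemma also holds for the modules $L(-\lambda)$. To see this, twist by the involution $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$. This reverses Cartan products, which leaves the hypothesis unchanged.

**Proof of (D).** In case (i), put $Z_{\pm\lambda}=\{\xi:c_{\xi,b_{\pm\lambda}}\in J\}$. These subspaces are proper. Indeed, for dual bases $a_j,a_j^*$ of $L(\pm\lambda)$, the antipode $S$ gives
$$\sum_jS(c_{\xi_{\pm\lambda},a_j})\,c_{a_j^*,b_{\pm\lambda}}=1.$$
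Since $J$ is completely prime, Lemma 3 applies to the $Z_\lambda$ with $N=U^+$, and to the $Z_{-\lambda}$ with $N=U^-$. It yields $x,y\in W$ such that $I_{x,y}\subseteq J$ and no generator of $E_{x,y}$ lies in $J$. Then $J\cap E_{x,y}=\varnothing$, and (S) gives $J\subseteq I_{x,y}$. Hence $J=I_{x,y}$, so $(x,y)=(u,v)$ and $J\cap E_{u,v}=\varnothing$.

In case (ii), put $Z_\lambda=\{\xi:\phi(\xi)\in J\}$. This is proper because $\phi(\xi_{w\lambda})=1$. By (B) and complete primeness, Lemma 3 applies with $N=U^-$ and yields some $x\in W$. Since $\phi(\xi_{x\rho})\ne0$, the definition of $\phi$ shows that $\xi_{x\rho}\not\perp U^+b_{w\rho}$. So $b_{x\rho}\in U^+b_{w\rho}$, and $x\le w$. The conclusion of the lemma now says that $I_w(x)\subseteq J$ and $J\cap E_w(x)=\varnothing$. By (S), $J=I_w(x)$. Hence $x=u$ and $J\cap E_w(u)=\varnothing$. ∎

This completes the proof of the Theorem.
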